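\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\hphi}{\widehat\phi}
\newcommand{\Dstar}{\mathcal D^*(\phi;X)}
\newcommand{\Sodd}{S_{\mathrm{odd}}}
\newcommand{\Seven}{S_{\mathrm{even}}}
\newcommand{\sumd}{\sideset{}{^*}\sum_{d\ \mathrm{odd}} w\Big(\frac dX\Big)}
\newcommand{\vint}[1]{\frac1{2\pi i}\int_{(#1)}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Lower order terms by convexity]{Low-lying zeros of quadratic Dirichlet $L$-functions:\\ lower order terms by convexity}
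\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fiorilli, Parks and S\"odergren showed, under the Generalized Riemann Hypothesis, that the $1$-level density of the family $L(s,\chi_{8d})$ has a complete expansion in powers of $1/\log X$ for test functions with Fourier support in $(-2,2)$. We give a short proof of this theorem, including the formula for the first coefficient. The main step is an application of the Phragm\'en--Lindel\"of principle to a finite sum of $L$-functions of prime conductor. All the coefficients are read off from the Laurent series of two explicit functions, and the underlying power saving is improved.
\end{abstract}

\maketitle

\section{Introduction}

According to Katz and Sarnak \cite{KS}, the zeros of quadratic Dirichlet $L$-functions near the central point should have symplectic statistics. Under the Generalized Riemann Hypothesis (GRH), \"Ozl\"uk and Snyder \cite{OS} confirmed this for the $1$-level density and test functions with Fourier support in $(-2,2)$. Rudnick \cite{Rud} found the first lower order term in the function field analogue. Over the rationals, Fiorilli, Parks and S\"odergren \cite{FPS} obtained the lower order terms to every order, and in \cite{FPS2} they compared the first one with the prediction of the Ratios Conjecture (see \cite{CS}). The purpose of this paper is to give a simpler proof of the main theorem of \cite{FPS}.

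We keep the notation of that paper. Let $\phi$ and $w$ be real even Schwartz functions, with $w$ nonnegative and not identically zero, and write $\hphi(u):=\int_\R\phi(x)e^{-2\pi iux}\,dx$. For large $X$ put
$$L:=\log\Big(\frac X{2\pi e}\Big),\qquad W^*(X):=\sumd,$$
where the star means that $d$ is squarefree, of either sign. Let $\chi_d:=(\frac d\cdot)$, and let $\frac12+i\gamma_{8d}$ run through the nontrivial zeros of $L(s,\chi_{8d})$. The $1$-level density is
$$\Dstar:=\frac1{W^*(X)}\sumd\sum_{\gamma_{8d}}\phi\Big(\gamma_{8d}\frac L{2\pi}\Big).$$
The statement also involves $\theta(t):=\sum_{p\le t}\log p$, the harmonic numbers $H_u:=\sum_{n\le u}n^{-1}$, and the following transforms of $g(y):=\widehat w(4\pi ey^2)$:
$$h_1(x):=\frac{3\zeta(2)}{\widehat w(0)}\sum_{\substack{n\ge1\\ n\text{ odd}}}\frac{\mu(n)}n\big(\widehat g(2nx)-\widehat g(nx)\big),\qquad
h_2(x):=\frac{3\zeta(2)}{\widehat w(0)}\sum_{\substack{n\ge1\\ n\text{ odd}}}\frac{\mu(n)}{n^2}\big(\tfrac12g(\tfrac x{2n})-g(\tfrac xn)\big).$$

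\begin{theorem}[{\cite[Theorem 1.1]{FPS}}]\label{thm main}
Assume GRH, let $\operatorname{supp}\hphi\subset(-2,2)$, and let $K\in\mathbb N$. Then
$$\Dstar=\hphi(0)-\frac12\int_{-1}^1\hphi(u)\,du+\sum_{k=1}^K\frac{R_{w,k}(\phi)}{(\log X)^k}+O_{w,\phi,K}\Big(\frac1{(\log X)^{K+1}}\Big).$$
Each $R_{w,k}(\phi)$ is a linear combination of derivatives of $\hphi$ at $0$ and $1$, with explicit coefficients depending only on $w$ and $k$; see \eqref{eq Rk}. In particular,
\begin{multline}\label{eq R1}
R_{w,1}(\phi)=\hphi(0)\bigg(\log\Big(\frac{16}{e^{\gamma+1}}\Big)-2\sum_{p\ge3}\frac{\log p}{p(p^2-1)}-2\int_2^\infty\frac{\theta(t)-t}{t^2}\,dt+\frac2{\widehat w(0)}\int_0^\infty w(x)\log x\,dx\bigg)\\
+2\hphi(1)\int_1^\infty\Big(H_uh_1(u)+\frac{[u]}uh_2(u)\Big)\,du.
\end{multline}
\end{theorem}

Let $\sigma:=\sup(\operatorname{supp}\hphi)$. We deduce Theorem \ref{thm main} from Theorem \ref{thm precise}, which evaluates $\Dstar$ in terms of one contour integral, with error $O(X^{\frac38(\sigma-2)+\eps})$. The corresponding error in \cite[Theorem 3.5]{FPS} is $O(X^{\frac16(\sigma-2)+\eps})$. The family with imprimitive characters, also studied in \cite{FPS}, is not considered here.

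We know of two earlier routes to results of this kind. In \cite{FPS}, squarefree integers are detected by a truncated M\"obius sum. Poisson summation is applied to the sum over $d$ and again to the square frequencies, the truncation is optimized, and the resulting terms are expanded by separate arguments. Gao and Zhao \cite{GZ1} adapted this method to $\mathbb Q(i)$. The second route is that of \v Cech \cite{Ce}, who treated Jacobi symbols of odd squarefree modulus with error $O(X^{\frac14(\sigma-2)+\eps})$. He continues a triple Dirichlet series by means of a functional equation for imprimitive characters and Bochner's tube theorem, obtains a ratios formula, differentiates it, and then sieves.

Our argument runs as follows. Mellin inversion in $d$ reduces the problem to a finite linear combination $F(s)$ of the functions $L(s,\chi_p)$ with $p\le P:=X^\sigma$. Just to the right of the critical strip, the Dirichlet series and the prime number theorem for characters determine $F(s)$ with an error of size about $1$. Just to the left, after the functional equation, they determine it with an error of size about $\sqrt P$. The Phragm\'en--Lindel\"of principle interpolates between the two estimates. On a line inside the strip the resulting error in $\Dstar$ is about $(\sqrt P/X)^{1-\Re s}$, which is small when $\sigma<2$. The squarefree condition is carried by a factor $1/\zeta(2s)$. Thus no sum is truncated, no parameter is optimized, and only one complex variable is used. Poisson summation enters only through classical functional equations. A single lemma then expands all the main terms.

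Several ingredients come from earlier work. Using convexity to join two regions linked by a functional equation is the basic device of the theory of multiple Dirichlet series \cite{DGH,Ce}, and Proposition \ref{prop F} is a one-variable version of it. That proposition is in essence a first moment estimate for prime conductors. Such moments go back to Jutila \cite{J}, and were treated under GRH with Bochner's theorem in \cite{GZ2}. Lemma \ref{lem Q} is standard (compare \cite[Lemmas 2.2 and 2.4]{FPS}). The rescaling in Lemma \ref{lem expansion} is familiar from calculations with the Ratios Conjecture \cite{CS,FPS2}. Lemma \ref{lem b1}, needed only to put one constant in the form \eqref{eq R1}, is a rearrangement of a computation in \cite[Section 2]{FPS2}. All these statements are proved below from textbook results.

\section{Preliminary results}

From now on we assume GRH and $0<\sigma<2$. We fix $0<\eps<\frac18$ and set
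$$c:=\tfrac14+\eps,\qquad P:=X^\sigma.$$
Implied constants may depend on $w$, $\phi$, $K$ and $\eps$. Polynomial growth and rapid decay always refer to $|\Im s|\to\infty$ in closed vertical strips, and $\int_{(a)}$ is taken upwards along the line with real part~$a$.

\subsection{Explicit formula and character sums}

The entire function $\Phi(z):=\int_\R\hphi(u)e^{uz}\,du$ decays rapidly, and satisfies $\Phi(2\pi ix)=\phi(x)$ and $\Phi(z)\ll e^{\sigma|\Re z|}$. For real $a,v$ and $y>0$, Fourier inversion gives
\begin{equation}\label{eq inversion}
\vint a\Phi(z)e^{-vz}\,dz=\hphi(v),\qquad \vint a\Phi(Lz)y^{-z}\,dz=\frac1L\hphi\Big(\frac{\log y}L\Big).
\end{equation}
Write $\M f(s):=\int_0^\infty f(x)x^{s-1}\,dx$ and
$$\zeta_2(s):=(1-2^{-s})\zeta(s),\qquad V(s):=\frac{2\M w(s)}{\zeta_2(2s)},\qquad\text{so that}\qquad V(1)=\frac{4\widehat w(0)}{3\zeta(2)}>0.$$
Under RH, $1/\zeta$ and $\zeta'/\zeta$ have polynomial growth in $\Re s>\frac12$ \cite[Chapter 14]{Ti}. Hence $V$ is holomorphic and decays rapidly in $\Re s>\frac14$. Finally, put
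$$Q(n):=\sumd\chi_{8d}(n).$$
This vanishes for even $n$. Pairing $d$ with $-d$ shows that it also vanishes for $n\equiv3\bmod4$.

\begin{lemma}[Explicit formula]\label{lem explicit}
We have
$$\Dstar=\frac{\hphi(0)}{LW^*(X)}\sumd\log\frac{4|d|}\pi+\vint{1/8}\frac{\Gamma'}\Gamma\big(\tfrac12+z\big)\Phi(Lz)\,dz+\Seven+\Sodd,$$
where $\Seven$ and $\Sodd$ are the contributions of even and odd $m$ to
$$-\frac2{LW^*(X)}\sum_{p>2}\sum_{m\ge1}\frac{\log p}{p^{m/2}}\hphi\Big(\frac{m\log p}L\Big)Q(p^m).$$
\end{lemma}

\begin{proof}
The character $\chi_{8d}$ is primitive modulo $8|d|$. Put $\mathfrak a=0$ if $d>0$ and $\mathfrak a=1$ if $d<0$. By Weil's formula \cite[Theorem 5.12]{IK}, the sum over the zeros of $L(s,\chi_{8d})$ equals
$$\vint0\bigg(\log\frac{8|d|}\pi+\frac{\Gamma'}\Gamma\Big(\frac14+\frac{\mathfrak a+z}2\Big)\bigg)\Phi(Lz)\,dz-\frac2L\sum_{p,m}\frac{\chi_{8d}(p^m)\log p}{p^{m/2}}\hphi\Big(\frac{m\log p}L\Big).$$
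The two values of $\mathfrak a$ carry equal weight, and by the duplication formula the two gamma terms have mean $\frac{\Gamma'}\Gamma(\frac12+z)-\log2$. Now average over $d$, use \eqref{eq inversion} with $y=1$, and move the line to $\Re z=\frac18$.
\end{proof}

\begin{lemma}\label{lem Q}
Uniformly for $p>2$ and even $m\geq2$, we have
\begin{gather*}
W^*(X)=\tfrac12V(1)X+O(X^c),\qquad Q(p^m)=\frac p{p+1}W^*(X)+O(X^c),\\
\sumd\log\frac{|d|}X=\frac{(\M w)'(1)}{\M w(1)}W^*(X)+O(X^c).
\end{gather*}
For $p\equiv1\bmod4$ and odd $m$, we have
\begin{equation}\label{eq Q odd}
Q(p^m)=\vint cV(s)X^s\,\frac{(\chi_p(2)-2^{-s})L(s,\chi_p)}{1-p^{-2s}}\,ds.
\end{equation}
\end{lemma}

\begin{proof}
For $n\equiv1\bmod4$, Mellin inversion gives
$$Q(n)=\vint2V(s)X^sD_n(s)\,ds,\qquad D_n(s):=\zeta_2(2s)\Big(\frac2n\Big)\prod_{\ell>2\text{ prime}}\Big(1+\Big(\frac\ell n\Big)\ell^{-s}\Big).$$
Comparing Euler factors, we find $D_1(s)=\zeta_2(s)$, and $D_{p^m}(s)=\zeta_2(s)/(1+p^{-s})$ for even $m$. For odd $m$ and $p\equiv1\bmod 4$ we have $\chi_p=(\frac\cdot p)$, and $D_{p^m}(s)$ is the quotient in \eqref{eq Q odd}. Move the line to $\Re s=c$. The only possible pole is that of $\zeta_2(s)$ at $s=1$, which has residue $\frac12$. This proves the claims about $Q(p^m)$ and $W^*(X)=Q(1)$. For the logarithmic sum, repeat the case $n=1$ with $w(x)\log x$, whose Mellin transform is $(\M w)'(s)$, in place of $w(x)$.
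\end{proof}

For $n\ge1$ define
$$T_n(s):=\sum_{p\equiv1\,(4)}\frac{\chi_p(n)\log p}{p^s}\hphi\Big(\frac{\log p}L\Big),$$
and let $\delta_n$ be $1$ if $n$ is a square and $0$ otherwise.

\begin{lemma}\label{lem T}
Uniformly for $n\ge1$ and $-1\le\Re s\le\frac12$, we have
$$T_n(s)=\delta_n\frac L2\Phi\big(L(1-s)\big)+O\big((1+|s|)P^{\frac12-\Re s}\log^3(nX)\big).$$
\end{lemma}

\begin{proof}
Let $\chi$ be a character modulo $q$ and $y\geq1$. Under GRH, the sum $\sum_{p\le y}\chi(p)\log p$ equals $y$ or $0$, according as $\chi$ is principal or not, up to an error $O(y^{1/2}\log^2(2qy))$ \cite[Theorem 13.7]{MV}. Averaging this over the characters $(\frac{\pm4n}\cdot)$ modulo $4n$ yields
$$\sum_{\substack{p\le y\\ p\equiv1\,(4)}}\chi_p(n)\log p=\frac{\delta_n}2(y-1)+O\big(y^{1/2}\log^2(2ny)\big).$$
The function $f(y):=y^{-s}\hphi(\frac{\log y}L)$ vanishes for $y\ge P$, and $f'(y)\ll(1+|s|)y^{-1-\Re s}$. By partial summation, $T_n(s)$ equals $\frac{\delta_n}2\int_1^\infty f(y)\,dy$ up to the stated error. Finally, $\int_0^1f(y)\,dy\ll1$ and $\int_0^\infty f(y)\,dy=L\Phi(L(1-s))$.
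\end{proof}

\subsection{Convexity}

Let $\Delta(s):=\pi^{s-\frac12}\Gamma(\frac{1-s}2)/\Gamma(\frac s2)$. Its only pole in $\Re s<3$ is a simple one at $s=1$. By Stirling's formula, $\Delta(s)\ll(1+|s|)^{\frac12-\Re s}$ in vertical strips, away from the poles. We use the functional equations \cite[Chapters 8 and 9]{D}
\begin{equation}\label{eq FE}
\zeta(s)=\Delta(s)\zeta(1-s),\qquad L(s,\chi_p)=p^{\frac12-s}\Delta(s)L(1-s,\chi_p)\quad(p\equiv1\bmod4).
\end{equation}
We also use the Phragm\'en--Lindel\"of principle \cite[Theorem 5.53]{IK}: if a holomorphic function of polynomial growth on a closed vertical strip is bounded by $C$ on both edges, then it is bounded by $C$ on the strip.

The next proposition is the main step of the proof. Define
\begin{align*}
F(s)&:=\sum_{p\equiv1\,(4)}\frac{\log p}{\sqrt p}\hphi\Big(\frac{\log p}L\Big)\big(\chi_p(2)-2^{-s}\big)L(s,\chi_p),\\
F_0(s)&:=\frac L2\Phi\big(L(1-s)\big)\big(2^{s-1}-2^{-s}\big)\Delta(s)\zeta(2-2s).
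\end{align*}

\begin{proposition}\label{prop F}
On the line $\Re s=c$ we have $F(s)=F_0(s)+O\big(|s|^2P^{\frac38+2\eps}\big)$.
\end{proposition}

\begin{proof}
First let $\Re s=1+\eps$. Twice an odd number is not a square, so Lemma \ref{lem T} gives
$$F(s)=\sum_{n\text{ odd}}\frac{T_{2n}(\frac12)}{n^s}\ll L^3.$$
On this line $\Delta(s)\zeta(2-2s)=\Delta(s)\Delta(2-2s)\zeta(2s-1)\ll|s|^\eps$, and hence $F_0(s)\ll|s|^\eps P^\eps L$.

Next let $\Re s=-\eps$. By \eqref{eq FE} and Lemma \ref{lem T},
$$F(s)=\Delta(s)\sum_{n\ge1}\frac{T_{2n}(s)-2^{-s}T_n(s)}{n^{1-s}}=F_0(s)+O\big((1+|s|)^2P^{\frac12+\eps}L^3\big).$$
Here the main terms come from $n=2k^2$ in $T_{2n}$ and from $n=k^2$ in $T_n$. They produce the factors $2^{s-1}\zeta(2-2s)$ and $-2^{-s}\zeta(2-2s)$ respectively.

It follows that the function
$$E(s):=\frac{s-1}{(s+2)^3}P^{\frac{s-1}2}\big(F(s)-F_0(s)\big)$$
is $O(P^{2\eps})$ on both edges of the strip $-\eps\le\Re s\le1+\eps$. It is holomorphic on the strip: $F$ is a finite sum of entire functions, $s-1$ cancels the pole of $\Delta(s)$, and $2^{s-1}-2^{-s}$ cancels the pole of $\zeta(2-2s)$ at $s=\frac12$. For each $X$ it has polynomial growth. Therefore $E(s)\ll P^{2\eps}$ throughout the strip, and we take $\Re s=c$.
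\end{proof}

\section{The lower order terms}

\subsection{A formula with a power saving}

The lower order terms are generated by the functions
\begin{align}
A(z)&:=\log(8e)+\frac{(\M w)'(1)}{\M w(1)}+\frac{\Gamma'}\Gamma\big(\tfrac12+z\big)-2\sum_{p>2}\frac{p\log p}{(p+1)(p^{1+2z}-1)},\label{eq A}\\
B(z)&:=(2\pi e)^{-z}\big(2^z-2^{1-z}\big)\Delta(1-z)\zeta(2z)\frac{V(1-z)}{V(1)},\label{eq B}
\end{align}
which depend on neither $X$ nor $\phi$. The sum in \eqref{eq A} converges for $\Re z>0$, where it equals
$$-\frac{\zeta_2'}{\zeta_2}(1+2z)-\sum_{p>2}\frac{\log p}{(p+1)(p^{1+2z}-1)}.$$
So $A$ continues to $\Re z>-\frac14$ with polynomial growth, and its only pole there is at $z=0$. The function $B$ decays rapidly in $\Re z<\frac34$. Its only pole there is also at $z=0$, since $2^z-2^{1-z}$ vanishes at $z=\frac12$. As $\Delta(1-z)\zeta(2z)=\zeta(1-z)\zeta(2z)/\zeta(z)\sim-1/z$ for $z\to0$, the Laurent expansions have the form
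\begin{equation}\label{eq Laurent}
A(z)=-\frac1z+\sum_{k\ge1}a_kz^{k-1},\qquad B(z)=\frac1z+\sum_{k\ge1}b_kz^{k-1}.
\end{equation}

\begin{lemma}\label{lem Sodd}
We have
$$\Sodd=\vint{1/8}B(z)e^{-Lz}\Phi(Lz)\,dz+O\big(X^{c-1}P^{\frac38+2\eps}\big).$$
\end{lemma}

\begin{proof}
Only primes $p\le P$ with $p\equiv1\bmod4$ contribute to $\Sodd$, and for these we insert \eqref{eq Q odd}. On $\Re s=c$,
$$\frac{\log p}{1-p^{-2s}}\sum_{m\text{ odd}}p^{-m/2}\,\hphi\Big(\frac{m\log p}L\Big)=\frac{\log p}{\sqrt p}\hphi\Big(\frac{\log p}L\Big)+O\Big(\frac{\log p}{p^{1+2\eps}}\Big).$$
These errors are summable over $p$. Also, since $\frac{1-c}2<\frac38$, the convexity bound \cite[(5.20)]{IK} gives $L(s,\chi_p)\ll(P|s|)^{3/8}$ on this line. Thus
$$\Sodd=-\frac2{LW^*(X)}\vint cV(s)X^s\Big(F(s)+O\big((P|s|)^{3/8}\big)\Big)\,ds.$$
Apply Proposition \ref{prop F} and put $s=1-z$. Since $X^{-z}=(2\pi e)^{-z}e^{-Lz}$, we obtain
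$$\Sodd=\frac{V(1)X}{2W^*(X)}\vint{1-c}B(z)e^{-Lz}\Phi(Lz)\,dz+O\big(X^{c-1}P^{\frac38+2\eps}\big).$$
The line may be moved anywhere in $0<\Re z<\frac34$, and the choice $\Re z=\eps$ shows that the integral is $O(P^\eps)$. The factor in front is $1+O(X^{c-1})$ by Lemma \ref{lem Q}, so it may be replaced by $1$.
\end{proof}

\begin{theorem}\label{thm precise}
Assume GRH and let $\sigma<2$. Then, for every $\eps>0$,
$$\Dstar=\hphi(0)+\vint{1/8}\big(A(z)+e^{-Lz}B(z)\big)\Phi(Lz)\,dz+O\big(X^{\frac38(\sigma-2)+\eps}\big).$$
\end{theorem}

\begin{proof}
Note that $\log(4X/\pi)=L+\log(8e)$ and $\sum_{p^{j}\le P}p^{-j}\log p\ll L$. By Lemma \ref{lem Q}, the first term in Lemma \ref{lem explicit} and $\Seven$ therefore add up to
$$\hphi(0)+\frac{\hphi(0)}L\Big(\log(8e)+\frac{(\M w)'(1)}{\M w(1)}\Big)-\frac2L\sum_{p>2}\sum_{j\ge1}\frac p{p+1}\frac{\log p}{p^j}\hphi\Big(\frac{2j\log p}L\Big)+O(X^{c-1}).$$
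Apply \eqref{eq inversion} with $y=1$ and $y=p^{2j}$, and sum over $j$. Together with the gamma term in Lemma \ref{lem explicit}, this gives $\hphi(0)$ and the integral of $A(z)\Phi(Lz)$. It remains to add Lemma \ref{lem Sodd} and rename $\eps$.
\end{proof}

\subsection{The asymptotic expansion}

One lemma handles both $A$ and $B$.

\begin{lemma}\label{lem expansion}
Let $G$ be holomorphic and of polynomial growth on $|\Re z|\le\frac18$, apart from a simple pole at $0$ with Laurent series $\sum_{k\ge0}G_kz^{k-1}$. Then, for fixed $v\in\R$,
$$\vint{1/8}G(z)e^{-vLz}\Phi(Lz)\,dz=G_0\int_v^\infty\hphi(u)\,du+\sum_{k=1}^K\frac{(-1)^{k-1}G_k\,\hphi^{(k-1)}(v)}{L^k}+O_{G,v}\big(L^{-K-1}\big).$$
\end{lemma}

\begin{proof}
For some $N$ we have $G(z)=\sum_{k=0}^KG_kz^{k-1}+O(|z|^K(1+|z|)^N)$ on the whole strip. Move the line to $\Re z=1/L$ and replace $z$ by $z/L$. By the rapid decay of $\Phi$, the left-hand side becomes
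$$\sum_{k=0}^K\frac{G_k}{L^k}\vint1z^{k-1}e^{-vz}\Phi(z)\,dz+O\big(L^{-K-1}\big).$$
To evaluate the terms with $k\ge1$, differentiate the first formula in \eqref{eq inversion} $k-1$ times in $v$. For $k=0$, integrate it from $v$ to $\infty$.
\end{proof}

To obtain \eqref{eq R1} we also need the constant terms in \eqref{eq Laurent}.

\begin{lemma}\label{lem a1}
The number $a_1$ is the coefficient of $\hphi(0)$ in \eqref{eq R1}.
\end{lemma}

\begin{proof}
Let $s=1+2z\to1^+$. The sum in \eqref{eq A} is
$$\sum_p\frac{\log p}{p^s}-\frac{\log2}2+\sum_{p\ge3}\frac{\log p}{p(p^2-1)}+o(1),$$
and
$$\sum_p\frac{\log p}{p^s}=s\int_2^\infty\frac{\theta(t)}{t^{s+1}}\,dt=\frac1{s-1}+1-\log2+\int_2^\infty\frac{\theta(t)-t}{t^2}\,dt+o(1).$$
Insert these in \eqref{eq A}, along with $\frac{\Gamma'}\Gamma(\frac12)=-\gamma-2\log2$ and $\M w(1)=\frac12\widehat w(0)$.
\end{proof}

\begin{lemma}\label{lem b1}
We have $\displaystyle b_1=2\int_1^\infty\Big(H_uh_1(u)+\frac{[u]}uh_2(u)\Big)\,du$.
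\end{lemma}

\begin{proof}
Every even Schwartz function $f$ satisfies $\M\widehat f(s)=\Delta(1-s)\M f(1-s)$ as an identity of meromorphic functions. This is the local functional equation at the real place \cite[\S\S2.4--2.5]{Ta}. Hence
$$\M g(2z)=\tfrac12(4\pi e)^{-z}\Delta(1-z)\M w(1-z),\qquad \M\widehat g(1-2z)=\Delta(2z)\M g(2z).$$
With $r(z):=\dfrac{6\zeta(2)}{\widehat w(0)}\cdot\dfrac{2^{2z-1}-1}{\zeta_2(2-2z)}$, the definition \eqref{eq B} now reads
$$B(z)=r(z)\zeta(2z)\M g(2z)=r(z)\zeta(1-2z)\M\widehat g(1-2z).$$
Insert the inversion formulas
$$\widehat g(x)=\frac1{\pi i}\int_{(-1/8)}\M\widehat g(1-2z)x^{2z-1}\,dz,\qquad g(x)=\frac1{\pi i}\int_{(1/8)}\M g(2z)x^{-2z}\,dz$$
in the definitions of $h_1$ and $h_2$. In both cases the sum over $n$ converges absolutely and produces the factor $r(z)$. We find that
$$h_1(x)=\vint{-1/8}\frac{B(z)}{\zeta(1-2z)}x^{2z-1}\,dz,\qquad h_2(x)=\vint{5/8}\frac{B(z)}{\zeta(2z)}x^{-2z}\,dz.$$
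In the second integral we moved the line, which is allowed because $B(z)/\zeta(2z)$ is holomorphic and decays rapidly in $0<\Re z<\frac34$, by \eqref{eq B}. On the two respective lines, termwise integration gives
$$\int_1^\infty H_uu^{2z-1}\,du=-\frac{\zeta(1-2z)}{2z},\qquad\int_1^\infty[u]u^{-2z-1}\,du=\frac{\zeta(2z)}{2z},$$
with absolute convergence. By Fubini's theorem and the residue theorem,
\[2\int_1^\infty\Big(H_uh_1(u)+\frac{[u]}uh_2(u)\Big)\,du=\frac1{2\pi i}\bigg(\int_{(5/8)}-\int_{(-1/8)}\bigg)B(z)\frac{dz}z=b_1.\qedhere\]
\end{proof}

\begin{remark}
Logarithmic differentiation of $zB(z)$ at $z=0$ gives the closed form
$$b_1=-1-\gamma-\frac73\log2+2\frac{\zeta'(2)}{\zeta(2)}-\frac{(\M w)'(1)}{\M w(1)},$$
which is the value found in \cite[Theorem 1.1]{FPS2}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm main}]
Since $\sigma<2$, the error in Theorem \ref{thm precise} is a negative power of $X$ when $\eps$ is small. Lemma \ref{lem expansion}, with $(G,v)=(A,0)$ and $(G,v)=(B,1)$, gives
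$$\Dstar=\hphi(0)-\int_0^\infty\hphi(u)\,du+\int_1^\infty\hphi(u)\,du+\sum_{j=1}^K(-1)^{j-1}\frac{a_j\hphi^{(j-1)}(0)+b_j\hphi^{(j-1)}(1)}{L^j}+O\big(L^{-K-1}\big).$$
As $\hphi$ is even, the two integrals combine to $-\frac12\int_{-1}^1\hphi(u)\,du$. Expanding $L^{-j}=(\log X-\log(2\pi e))^{-j}$ by the binomial series, we obtain the asserted expansion with
\begin{equation}\label{eq Rk}
R_{w,k}(\phi)=\sum_{j=1}^k(-1)^{j-1}\binom{k-1}{j-1}\big(\log(2\pi e)\big)^{k-j}\Big(a_j\hphi^{(j-1)}(0)+b_j\hphi^{(j-1)}(1)\Big).
\end{equation}
In particular $R_{w,1}(\phi)=a_1\hphi(0)+b_1\hphi(1)$, which is \eqref{eq R1} by Lemmas \ref{lem a1} and \ref{lem b1}.
\end{proof}

\end{document}
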